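# Robin Green functions and heat kernels for arbitrary boundary measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Decio, Engelstein, Filoche, Mayboroda and Michetti proved two-sided estimates for the Robin Green function of a bounded one-sided NTA domain in $\mathbb R^n$, $n\ge3$, for a doubling boundary measure of dimension greater than $n-2$. We prove two-sided estimates for every boundary measure, with constants independent of the measure. They hold in all dimensions $n\ge2$ and in all inner uniform domains, bounded or not. We compare any two ordered boundary conditions through a Wiener-type sum, and deduce a necessary and sufficient condition for the earlier boundary-layer formula. For symmetric coefficients we also prove two-sided Gaussian bounds for the Robin heat kernel at all times.

## 1. Introduction

### 1.1 Previous results

Let $L=-\operatorname{div}A\nabla$, where $A$ is real, bounded, measurable and uniformly elliptic, but not necessarily symmetric. The best two-sided estimate known to me for its Robin Green function $G$ is [1, Theorem 1.1]. It assumes that:

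* $n\ge3$ and $\Omega$ is a bounded one-sided NTA domain;
* the Robin term is $a\int uv\,d\sigma$, where $\sigma$ is doubling with support $\partial\Omega$;
* $\sigma(B(\xi,r))\gtrsim (r/s)^{n-2+\gamma}\sigma(B(\xi,s))$ for $s<r<\operatorname{diam}\Omega$ and some $\gamma>0$.

The conclusion, uniformly in $a$, is
$$G(x,y)\simeq |x-y|^{2-n}+\frac1{a\sigma(\partial\Omega)}\qquad\text{if } a\sigma(\partial\Omega)\le(\operatorname{diam}\Omega)^{n-2},$$
and $G(x,y)\simeq G_{\rm Dir}(\hat x,\hat y)$ otherwise. Here $\hat x,\hat y$ are obtained by moving $x,y$ out of a boundary layer. The plane, unbounded domains, weaker geometric hypotheses and the time-dependent problem are left open in [1].

For Ahlfors regular boundaries and coefficients $a\in L^q$, Wang, Yang and Yang [3] proved upper bounds for $G$ when $n\ge2$. In a similar setting, Mayboroda and Pacati [4] proved Harnack inequalities and harmonic measure estimates. Gaussian upper bounds for Robin heat kernels are in Choi and Kim [5]. For the Dirichlet and Neumann conditions, sharp heat kernel bounds in inner uniform domains are due to Gyrya and Saloff-Coste [6] and Lierl and Saloff-Coste [7].

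### 1.2 Setting

Let $\Omega\subsetneq\mathbb R^n$, $n\ge2$, be a domain with inner (path) metric $d$. Let $X$ be its completion, $\partial=X\setminus\Omega$, $\delta(x)=d(x,\partial)$ and $D=\operatorname{diam}X\le\infty$. Balls are open balls of $X$ with finite radius.

We assume that $\Omega$ is **inner uniform** with constant $M\ge1$. That is, any $x,y\in\Omega$ are joined by a curve of length at most $Md(x,y)$ such that, at each point $z$ of the curve, the shorter subarc has length at most $M\delta(z)$. One-sided NTA domains have this property, with $d(x,y)\simeq|x-y|$. So do many domains without Harnack chains, such as a slit disc.

Unless stated otherwise, **constants depend only on $n$, $M$ and the ellipticity constants of $A$**.

Functions in $H^1(\Omega)$ have quasi-continuous representatives on $X$ (see §2), which we always use. A **boundary measure** is a countable sum of finite Borel measures on $\partial$ that vanish on sets of capacity zero. It need not be doubling, locally finite or fully supported. For open $U\subset X$ put
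$$b_\mu(u,v)=\int_\Omega A\nabla u\cdot\nabla v+\int_\partial uv\,d\mu,$$
$$V_\mu(U)=\{v\in H^1(\Omega)\cap L^2(\mu):v=0\text{ q.e. off }U\},\qquad \lambda_\mu(U)=\inf_{0\ne v\in V_\mu(U)}\frac{b_\mu(v,v)}{\|v\|_2^2}.$$
We omit $U$ when $U=X$. We write $\mu\le\nu$ if $\nu=\mu+\kappa$ for a boundary measure $\kappa$.

The Neumann condition is $\mu=0$. The Dirichlet condition, written $\mu=\infty$, and mixed conditions are also given by boundary measures (§2). The setting of [1] is $\mu=a\sigma$, which is a boundary measure by the trace theorem of [2].

If $U$ is bounded and $\lambda_\mu(U)>0$, define $G^U_\mu f\in V_\mu(U)$ by
$$b_\mu(G_\mu^Uf,\varphi)=\langle f,\varphi\rangle:=\int_\Omega f\varphi\qquad(\varphi\in V_\mu(U)).$$
Its kernel is $G^U_\mu(x,y)$. The Green function is $G_\mu=G_\mu^X$ if $D<\infty$, and $G_\mu=\lim_{R\to\infty}G_\mu^{B(x_0,R)}$ if $D=\infty$.

A **$\mu$-solution** in $U$ is a function $u$ such that $\eta u\in V_\mu$ for all $\eta\in \mathrm{Lip}_c(U)$, and $b_\mu(u,\varphi)=0$ for all $\varphi\in V_\mu$ with compact support in $U$. With $r_0=D/(100M)$, set
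$$S_\mu(x,r)=\sup\{u(x):\ u\text{ is a }\mu\text{-solution in }B(x,\min(r,r_0)),\ 0\le u\le1\}.$$
One may think of this as the probability of leaving the ball before being absorbed. Note that $S_0\equiv1$. A star marks the corresponding objects for $A^T$.

### 1.3 New results

**Theorem A.** Let $\mu$ be any boundary measure, nonzero if $D<\infty$. For distinct $x,y\in\Omega$,
$$G_\mu(x,y)\simeq\int_{d(x,y)}^{2D}S_\mu(x,r)S^*_\mu(y,r)\,r^{1-n}dr+\frac{S_\mu(x,D)S_\mu^*(y,D)}{\lambda_\mu D^n}.$$
If $D=\infty$, the last term is omitted, and for $n=2$ both sides may be infinite.

The next theorem describes how $S_\mu$ depends on $\mu$. Put $c_0=1/(6M)$. For $x\in\Omega$ and finite $r\le D$, fix a point $x_r$ with $d(x,x_r)\le r/2$ and $\delta(x_r)\ge c_0r$, taking $x_r=x$ if $r\le\delta(x)$. Let $f_{x,r}$ be the uniform probability density on $W(x,r)=B(x_r,c_0r/2)$. For $r\le r_0$ define the normalized local resistance
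$$T_\mu(x,r)=r^{n-2}\big\langle G_\mu^{B(x,25Mr)}f_{x,r},f_{x,r}\big\rangle .$$
For $\mu\le\nu$ put $\Delta_{\mu,\nu}=T_\mu-T_\nu\ge0$ and
$$\Sigma_{\mu,\nu}(x;r,R)=\sum_{s\in2^{\mathbb Z},\ r\le s\le\min(R,r_0)}\Delta_{\mu,\nu}(x,s).$$

**Theorem B.** For all $\mu\le\nu$, $x\in\Omega$ and finite $0<r\le R\le D$,
$$c\,\Sigma_{\mu,\nu}(x;r,R)-C\le\log\frac{S_\mu(x_r,R)}{S_\nu(x_r,R)}\le C\,\Sigma_{\mu,\nu}(x;r,R)+C .$$

For $\mu=0$ this is akin to the Wiener estimates of Dal Maso and Mosco [8]. Here both measures are arbitrary.

Given finite numbers $\ell_x\in[\delta(x),D]$, $x\in\Omega$, put
$$\hat x=x_{\min(\ell_x,\,d(x,y)/10)},\qquad \hat y=y_{\min(\ell_y,\,d(x,y)/10)}.$$

**Corollary C.** Let $n\ge3$, and assume $D=\infty$ or $\lambda_\mu\ge C_0^{-1}D^{-2}$. The boundary-layer formula $G_\mu(x,y)\simeq G_\infty(\hat x,\hat y)$ holds for all $x\neq y$ **if and only if**
$$\sup_{x\in\Omega}\big[\Sigma_{0,\mu}(x;\delta(x),\ell_x)+\Sigma_{\mu,\infty}(x;\ell_x,D)\big]<\infty\tag{1.1}$$
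for both $A$ and $A^T$. Given $C_0$, the constants in the two statements control each other.

For explicit hypotheses, let $I_\mu(\xi,r)=r^{2-n}\mu(B(\xi,r))$, and let $\bar x\in\partial$ be a point nearest to $x$.

**Theorem D.** Let $n\ge2$. Here constants may also depend on $C_0$ and $\gamma\in(0,1]$.

(a) Suppose $D<\infty$, $\mu\ne0$ and $\int_0^DI_\mu(\xi,r)\frac{dr}r\le C_0$ for all $\xi\in\partial$. Then
$$G_\mu(x,y)\simeq\int_{d(x,y)}^{2D}r^{1-n}dr+\frac1{\mu(\partial)} .$$

(b) Suppose each $\xi\in\partial$ has a finite scale $\ell(\xi)\in(0,D]$ such that
$$\int_0^{\ell(\xi)}I_\mu(\xi,r)\frac{dr}r\le C_0,\qquad C_0^{-1}\le I_\mu(\xi,\ell(\xi))\le C_0,\tag{1.2}$$
$$C_0^{-1}\Big(\frac rs\Big)^{\gamma}\le\frac{I_\mu(\xi,r)}{I_\mu(\xi,s)}\le C_0\Big(\frac rs\Big)^{1/\gamma}\qquad(\ell(\xi)\le s\le r\le D).\tag{1.3}$$
Put $\ell_x=\max(\delta(x),\ell(\bar x))$. Then
$$G_\mu(x,y)\simeq\begin{cases}\log\dfrac{2\min(\ell_x,\ell_y)}{d(x,y)}&\text{if }n=2\text{ and }d(x,y)<\min(\ell_x,\ell_y),\\[2mm] G_\infty(\hat x,\hat y)&\text{otherwise.}\end{cases}$$

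The measures in [1] satisfy (1.3) at all scales. They therefore fall under (a) if $\mu(\partial)\lesssim D^{n-2}$, and under (b) otherwise. So Theorem D contains [1, Theorem 1.1]. It also covers the plane, unbounded and inner uniform domains, and measures that are neither doubling nor fully supported below the scale $\ell$.

For general measures the boundary-layer formula is false, so the form of Theorem A is needed. Take the Laplacian in $\{x_n>0\}$, with the Dirichlet condition where $x_1\le0$ and the Neumann condition elsewhere. Lemma 2 below, applied to $\operatorname{Re}\sqrt{x_1+ix_n}$, gives $S_\mu(e_n,R)\simeq R^{-1/2}$ for large $R$. But $S_\infty(z,R)$ decays like $R^{-1}$ for every $z$.

**Theorem E.** Let $A$ be symmetric, let $\mu$ be any boundary measure, and let $p_\mu$ be the heat kernel of $(b_\mu,V_\mu)$. For $t>0$ and $x,y\in\Omega$, with $r=\min(\sqrt t,D)$,
$$c\,e^{-Cd(x,y)^2/t}\le\frac{p_\mu(t,x,y)}{r^{-n}S_\mu(x,r)S_\mu(y,r)\,e^{-\lambda_\mu t}}\le C\,e^{-c\,d(x,y)^2/t}.$$

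The proofs rest on a boundary Harnack principle that is uniform over all boundary measures. This uniformity lets us differentiate along a path of boundary conditions and then integrate, which gives Theorem B.

## 2. Preliminaries

### Geometry

To find $x_r$, join $x$ to a point at distance at least $r/3$ by a uniform curve and stop at arclength $r/6$. It follows that $|B(x,r)|\simeq r^n$ for $r\le D$, and that closed balls are compact. By connectedness, $d(x,\cdot)$ takes every value in $(0,D/2)$ on $\Omega$.

Put $K=5M$. For $0<t\le1$ let $E_t=\{z\in B(x,2r):\delta(z)\ge tr\}$. Uniform curves give Harnack chains of length $O(\log(2/t))$ in $B(x,Kr)\cap\Omega$ between any two points of $E_t$. For $u\ge0$ on $B(x,Kr)\cap\Omega$, the interior Harnack and weak Harnack inequalities therefore give
$$\sup_{E_t}u\le Ct^{-N}\inf_{E_t}u\quad\text{if }Lu=0,\tag{2.1}$$
$$r^{-n}\int_{E_t}u\le C_t\operatorname*{ess\,inf}_{E_t}u\quad\text{if }Lu\ge0.\tag{2.2}$$

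There is also $\alpha>0$ such that
$$|\{z\in B(x,r):\delta(z)<tr\}|\le Ct^\alpha r^n\qquad(r\le D).\tag{2.3}$$
Indeed, for $s\le r$ let $F(s)$ be the measure of $\{z\in B(x,r+s)\cap\Omega:\delta(z)<s\}$, and take a maximal $2s$-separated family $z_i$ in this set. The balls $W(z_i,s)$ are disjoint and lie in $B(x,r+2s)\cap\{c_0s/2\le\delta<2s\}$. Hence $F(s)\le C[F(2s)-F(c_0s/2)]$. So $F(c_0s/2)\le\frac C{C+1}F(2s)$, and iteration gives (2.3).

**Lemma 1.** Let $m=w\,dx$ be doubling on $X$, where $w>0$ and $\sup w\le C\inf w$ on each ball $B(z,\delta(z)/2)$. Then $\mathrm{Lip}_c(X)$ is dense in
$$H^1(m)=\{f\in H^1_{\rm loc}(\Omega):f,|\nabla f|\in L^2(m)\},$$
and
$$\inf_{a\in\mathbb R}\int_{B(x,r)}|f-a|^2dm\lesssim r^2\int_{B(x,Kr)}|\nabla f|^2dm .$$
The constant depends also on those in the hypotheses.

*Proof.* This is the standard chain argument; compare [11]. Join Lebesgue points $y,z\in B(x,r)$ of $f$ by a uniform curve. Along it take overlapping balls of radius $s/(4M)$, centred at arclength $s$ from the nearer endpoint, with $s$ in geometric progression. On each ball $w$ is comparable to a constant. Each ball lies in the ball of radius $2s$ about that endpoint and has comparable $m$-measure. Summing the Euclidean Poincaré inequalities gives
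$$|f(y)-f(z)|\le Cd(y,z)(g(y)+g(z)),$$
where $g$ is the $m$-maximal function of $|\nabla f|1_{B(x,Kr)}$. The maximal theorem gives the Poincaré inequality.

For density, let $g$ be the maximal function of $|\nabla f|$. Extend $f$ from $\{|f|+g\le k\}$ to a $Ck$-Lipschitz function bounded by $k$. These extensions converge to $f$ in $H^1(m)$, because $k^2m(|f|+g>k)\to0$. Finally multiply by cutoffs. ∎

### Boundary values

By Lemma 1 with $w=1$, $H^1(\Omega)$ is a regular Dirichlet space on $X$. We use the following facts from [10, §§2.1–2.3].

* Its elements have quasi-continuous versions, and convergent sequences have q.e. convergent subsequences.
* An a.e. inequality between quasi-continuous functions on an open subset of $X$ holds q.e. there.
* A positive continuous functional on it is integration against a Radon measure that vanishes on sets of capacity zero.
* $H_0^1(\Omega)$ consists of the elements vanishing q.e. on $\partial$.

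Let $F\subset\partial$ be closed, and let $\Pi$ be the $H^1$-orthogonal projection onto $\{v=0\text{ q.e. on }F\}^\perp$. It preserves positivity by the maximum principle. For a strictly positive $g\in L^2$ we thus have $\langle g,\Pi v\rangle=\int v\,d\kappa_F$ for a boundary measure $\kappa_F$ on $F$. If $v=0$ $\kappa_F$-a.e., then $\Pi|v|=0$, so $v=0$ q.e. on $F$. Adding $\infty\cdot\kappa_F$ to $\mu$ therefore imposes the Dirichlet condition on $F$. Taking $F=\partial$ justifies writing $\mu\le\infty$.

### Green operators

We have
$$\lambda_\mu(B(x,r))\lesssim r^{-2}\quad(r\le D),\qquad\lambda_\mu(B(x,r))\simeq r^{-2}\quad(r\le D/4).\tag{2.4}$$
For the upper bound use a bump function on $W(x,r)$. For the lower bound use Lemma 1, noting that $B(x,2r)\setminus B(x,r)$ contains a ball of radius $r/2$.

In particular $\lambda_\mu=0$ if $D=\infty$. If $D<\infty$ and $\lambda_\mu=0$, then by Lemma 1 a normalized minimizing sequence has a subsequence converging in $H^1$ and q.e. to a nonzero constant. Fatou's lemma then gives $\mu=0$.

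Call $U$ *admissible* if it is bounded and open and $\lambda_\mu(U)>0$. Then $G^U_\mu$ exists by Lax–Milgram, has $L^2$ norm at most $1/\lambda_\mu(U)$, and has adjoint $G_\mu^{U*}$. By interior regularity it has a kernel that is continuous off the diagonal in $U\cap\Omega$. For $f\ge0$,
$$0\le G_\nu^{U'}f\le G^U_\mu f\qquad(U'\subset U,\ \mu\le\nu).\tag{2.5}$$
To see this, test first with negative parts and then with $(G_\nu^{U'}f-G^U_\mu f)^+\in V_\nu(U')$. By (2.4) and (2.5), $0\le\Delta_{\mu,\nu}\le C$.

Let $u'=G_\mu^{U'}f$ with $f\ge0$, and let $0\le\varphi\in C_c^\infty(\Omega)$. Testing with $\varphi\min(1,u'/\varepsilon)$ and letting $\varepsilon\to0$ gives $\int A\nabla u'\cdot\nabla\varphi\le\int f\varphi$. Hence
$$(G_\mu^U-G_\mu^{U'})f\ \text{ is a nonnegative supersolution in }U\cap\Omega\text{ and a }\mu\text{-solution in }U'.\tag{2.6}$$

## 3. A boundary Harnack principle uniform in the measure

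We drop the subscript $\mu$ when it is fixed. By definition, $S(x,r)\le1$ is nonincreasing in $r$ and equals $1$ for $r\le\delta(x)$.

**Lemma 2.** Let $x\in\Omega$.

(a) Let $r\le r_0$. There is a positive $\mu$-solution in $B(x,2Kr)$. Every nonnegative $\mu$-solution $u$ there satisfies
$$u(z)\simeq S(z,r)\,u(x_r)\qquad(z\in B(x,r)\cap\Omega).$$

(b) We have $0<S(x,r)\simeq S(x,2r)$, and $S(x,R)\simeq S(x,r)S(x_r,R)$ for $r\le R\le D$. Also $S(z,R)\simeq S(z',R)$ if $d(z,z')\lesssim\min(\delta(z),\delta(z'))$.

*Proof.* Let $w$ be a $\mu$-solution in $B(x,2r)$, and test with $\eta^2(w-k)^+$, where $k\ge0$. The boundary term is nonnegative, so
$$\int\eta^2|\nabla(w-k)^+|^2\le C\int|\nabla\eta|^2((w-k)^+)^2 .$$
Doubling and Lemma 1 give a Sobolev inequality on balls of $X$ [11]. De Giorgi's iteration (see [12, §4]) then gives, for every $p>0$,
$$\sup_{B(x,r)\cap\Omega}w^\pm\le C_p\Big(r^{-n}\int_{B(x,2r)}(w^\pm)^p\Big)^{1/p}.\tag{3.1}$$
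Only the sign of $\mu$ has been used.

*Upper bound.* Let $u\ge0$ be a $\mu$-solution in $B(x,Kr)$. By (2.1), $u\le C(1+r/\delta)^Nu(x_r)$ on $B(x,2r)$. Using (3.1) with $p=\alpha/(2N)$ and (2.3), we get $u\le Cu(x_r)$ on $B(x,r)$. By the definition of $S$, it follows that $u(x)\le CS(x,r)u(x_r)$.

*Lower bound.* We use the iteration of De Silva and Savin [9], which is also used in [1, §6]. We claim that there are constants $m_0,\theta>0$ with the following property. If $s\le r_0$ and $w$ is a $\mu$-solution in $B(x,s)$ with
$$w\ge-1,\qquad w\ge m_0\ \text{ where }\delta\ge\theta s,\tag{3.2}$$
then $w(x)>0$.

Let $z\in B(x,s/2)$ with $\delta(z)\ge\theta s/2$, and put $z'=z_{\theta s/c_0}$. If $\theta\le c_0/(2K)$, then (2.1) gives $w(z)+1\ge c_1(w(z')+1)$, with $c_1$ independent of $\theta$. Take $m_0=2/c_1$, so that $w(z)\ge1$. By (3.1) and (2.3), $w^-\le C\theta^{\alpha/2}\le1/m_0$ on $B(x,s/2)$ if $\theta$ is small. Thus $m_0w$ satisfies (3.2) with $s/2$ in place of $s$. Iterating until $\delta(x)\ge\theta2^{-k}s$ proves the claim.

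Now suppose $u(x_r)>0$, and let $v$ be a competitor for $S(x,r)$. By (2.1), $Cu/u(x_r)-v$ satisfies (3.2) with $s=r$ if $C$ is large. Hence $S(x,r)u(x_r)\le Cu(x)$.

Applying both bounds with centre $z$, and using $u(z_r)\simeq u(x_r)$, proves the estimate in (a). For existence take $G^{B(x,3Kr)}1_W$, where $W\subset\Omega$ is a small ball in $B(x,3Kr)\setminus B(x,2Kr)$. This function is positive because $B(x,3Kr)\cap\Omega$ is connected.

For radii up to $r_0$, (b) follows from (2.1) and (a), applied to one positive solution on the largest ball involved. In the last assertion, the case $d(z,z')\ge R$ holds because both sides are then comparable to $1$. Larger radii follow since $S(x,\cdot)$ is constant beyond $r_0\simeq D$. ∎

## 4. Proof of Theorem A

We first estimate the contribution of one scale.

**Lemma 3.** Let $0<\tau<1$, $\rho\le D$, $x\in\Omega$ and $y,z\in B(x,2\rho)\cap\Omega$. Let $U'\subset U$ be admissible, with
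$$B(x,\tau\rho)\cup B(y,\tau\rho)\subset U',\qquad B(z,\tau\rho)\cap U'=\emptyset,\qquad B(x,2K\rho)\subset U\subset B(x,\rho/\tau).$$
Let $f,g$ be bounded probability densities supported close enough to $y$ and $x$ respectively. Then, with constants depending also on $\tau$,
$$\langle(G^U-G^{U'})f,g\rangle\simeq\frac{S(x,\rho)S^*(y,\rho)}{\rho^n\lambda(U)}.$$

*Proof.* Put $H=G^U-G^{U'}$, $s=\tau\rho/(100M)$, $f'=f_{y,s}$ and $g'=f_{x,s}$. By (2.6), interior Harnack and Lemma 2,
$$\langle Hf,g\rangle\simeq Hf(x)\simeq S(x,s)\langle Hf,g'\rangle=S(x,s)\langle f,H^*g'\rangle .$$
The same argument for $H^*g'$ gives
$$\langle Hf,g\rangle\simeq S(x,\rho)S^*(y,\rho)\langle Hf',g'\rangle.$$
The upper bound follows from $\langle Hf',g'\rangle\le\langle G^Uf',g'\rangle\le\|f'\|_2\|g'\|_2/\lambda(U)$.

For the lower bound let $u=G^Uf'$ and $e=\langle u,f'\rangle=b(u,u)$. For every $v\in V(U)$,
$$\langle f',v\rangle^2=b(u,v)^2\lesssim e\,b(v,v).$$
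Taking for $v$ an interior bump equal to $1$ on $W(y,s)$ gives $e\gtrsim\rho^{2-n}$. Lemma 1 on $B(x,\rho/\tau)$ then gives, for every $v\in V(U)$,
$$\|v\|_2^2\lesssim\rho^n\langle f',v\rangle^2+\rho^2b(v,v)\lesssim\rho^ne\,b(v,v).$$
Thus $e\gtrsim1/(\rho^n\lambda(U))$.

By (2.2), $u\gtrsim e$ on $W(z,s)$. This ball misses $U'$, so $Hf'=u$ there. Since $Hf'$ is a supersolution, (2.2) now gives $Hf'\gtrsim e$ on $W(x,s)$. ∎

**Proposition 4.** Let $0<d(x,y)\le R\le D$, and let $U$ be admissible with $B(x,2KR)\subset U\subset B(x,10KR)$. Then
$$G^U(x,y)\simeq\int_{d(x,y)}^{2R}S(x,r)S^*(y,r)\,r^{1-n}dr+\frac{S(x,R)S^*(y,R)}{R^n\lambda(U)}.$$
The last term can be dropped if $\lambda(U)\gtrsim R^{-2}$.

*Proof.* Let $\rho_k=(2K)^kd(x,y)$, and let $J\ge1$ be least with $\rho_J>R/4$. Then $\rho_{J-1}\le R$ and $\rho_{J-1}\simeq R$. Put
$$U_0=B(x,\rho_0/4)\cup B(y,\rho_0/4),\qquad U_k=B(x,\rho_k)\quad(1\le k<J),\qquad U_J=U.$$
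Lemma 3 applies to each pair $U_k\subset U_{k+1}$, with $\rho=\rho_k$ and a fixed $\tau$. Take $z$ at distance $\rho_0/2$ from $x$ if $k=0$, and at distance $3\rho_k/2$ if $k\ge1$.

The two balls forming $U_0$ are at positive distance, so $\langle G^{U_0}f,g\rangle=0$. Summing over $k$ and using (2.4) gives
$$\langle G^Uf,g\rangle\simeq\sum_{k=0}^{J-2}S(x,\rho_k)S^*(y,\rho_k)\rho_k^{2-n}+\frac{S(x,R)S^*(y,R)}{R^n\lambda(U)}.$$
Since $\lambda(U)\lesssim R^{-2}$, Lemma 2(b) shows that this is comparable to the stated expression. Now let $f$ and $g$ concentrate at $y$ and $x$. ∎

Theorem A follows by taking $U=X$ and $R=D$ if $D<\infty$. If $D=\infty$, take $U=B(x_0,4KR)$ and let $R\to\infty$. ∎

## 5. Proof of Theorem B

Fix $x$. Write $f_s=f_{x,s}$ and $U_s=B(x,5Ks)$, and let $\Lambda$ be the power of two in $[5K,10K)$. For any boundary measure put
$$u_s=G^{U_s}f_s,\qquad v_s=G^{U_s*}f_s.$$

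**Step 1: local potentials.** For $s\le r_0$, Proposition 4 and (2.4) give
$$G^{U_s}(z,y)\simeq\int_{d(z,y)}^{4s}S(z,\rho)S^*(y,\rho)\rho^{1-n}d\rho\qquad(z,y\in B(x,s)\cap\Omega).\tag{5.1}$$
If $\Lambda s\le r_0$, then $G^{U_s}\le G^{U_{\Lambda s}}$ gives an upper bound on all of $U_s$. In particular, $G^{U_s}$ and its adjoint then map bounded functions to bounded functions.

Let $y\in W(x,s)$ and $\rho\ge d(z,y)$. Either $\rho\gtrsim s$ or $\delta(z)\gtrsim s$, so $S(z,\rho)\lesssim S(z,s)$. Also $S^*(y,s)\simeq1$. Integrating in $y$, we get for $\Lambda s\le r_0$
$$s^{2-n}S(z,s)1_{B(x,s)}(z)\lesssim u_s(z)\lesssim s^{2-n}S(z,s)1_{U_s}(z)\quad\text{a.e.}\tag{5.2}$$
The same holds for $v_s$ with $S^*$.

**Step 2: a comparison on the boundary.** Changing $r$ and $R$ by bounded factors changes each quantity in Theorem B by $O(1)$, and all of them are $O(1)$ when $r\simeq R$. So we may assume that $r,R$ are dyadic and $\Lambda r\le R\le r_0/\Lambda^2$. With sums over dyadic $s$, put
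$$v=G^{U_R*}f_r,\qquad\Phi=\langle G^{U_R}f_R,f_r\rangle,\qquad P_\rho=\sum_{r\le s\le\rho}s^{n-2}u_sv_s .$$
By (5.2) and Lemma 2(b),
$$\Phi\simeq R^{2-n}S(x_r,R).\tag{5.3}$$
We claim that, for every boundary measure,
$$P_{R/\Lambda}\lesssim\frac{u_R\,v}{\Phi}\lesssim P_{\Lambda R}\qquad\text{q.e. on }\partial.\tag{5.4}$$

To prove this, set
$$Z_\rho(z)=\sum_{r\le s\le\rho,\ s>d(x,z)}s^{2-n}S(z,s)S^*(z,s).$$
By (5.2), $P_{R/\Lambda}\lesssim Z_R$ and $Z_{\Lambda R}\lesssim P_{\Lambda R}$ a.e.

Let $\rho\in\{R,\Lambda R\}$, and let $z\in B(x,\rho)$ satisfy $0<\delta(z)<c_0r/4$. Then $d(y,z)\simeq r+d(x,z)$ for $y\in W(x,r)$, so (5.1) gives
$$G^{U_\rho*}f_r(z)\simeq\sum_{r\le s\le\rho,\ s>d(x,z)}s^{2-n}S(x_r,s)S^*(z,s).$$
Let $h$ be a positive solution in $B(x,2K\rho)$. For each $s$ in this sum, Lemma 2 gives
$$\frac{S(z,s)}{S(x_r,s)}\simeq\frac{h(z)}{h(x_r)}\simeq\frac{S(z,R)}{S(x_r,R)} .$$
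Therefore
$$\frac{S(z,R)}{S(x_r,R)}\,G^{U_\rho*}f_r(z)\simeq Z_\rho(z).$$

Combining this with (5.2), (5.3) and $v\le G^{U_{\Lambda R}*}f_r$, we obtain $Z_R\lesssim u_Rv/\Phi\lesssim Z_{\Lambda R}$ a.e. on $\{\delta<c_0r/4\}$. So the inequalities in (5.4) hold a.e. on this open neighbourhood of $\partial$. They involve only quasi-continuous functions, so they hold q.e. This proves the claim.

**Step 3: varying the measure.** Suppose first that $\nu=\mu+\kappa$ with $\kappa$ finite. Let $G_t$, $0\le t\le1$, be the Green operator of $\mu+t\kappa$ on a set $U_s$ with $\Lambda s\le r_0$.

For bounded $f,g$, the functions $G_tf$ and $G_t^*g$ are bounded uniformly in $t$. Hence they belong to $V_{\mu+t'\kappa}(U_s)$ for every $t'$. Testing each equation with the other solution gives
$$\langle(G_t-G_{t'})f,g\rangle=(t'-t)\int G_tf\;G^*_{t'}g\,d\kappa .$$
Testing with $w=(G_t^*-G^*_{t'})g$ gives $t\|w\|_{L^2(\kappa)}\le|t-t'|\,\|G_{t'}^*g\|_{L^2(\kappa)}$. So $\langle G_tf,g\rangle$ is Lipschitz on $[0,1]$, and for $t>0$
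$$-\frac d{dt}\langle G_tf,g\rangle=\int G_tf\;G_t^*g\,d\kappa.\tag{5.5}$$

With all objects taken for $\mu+t\kappa$, this yields
$$-\frac d{dt}\log\Phi=\int\frac{u_Rv}\Phi\,d\kappa,\qquad-\frac d{dt}\sum_{r\le s\le\rho}T(x,s)=\int P_\rho\,d\kappa .$$
The constants in (5.4) do not depend on $t$. Integrating over $[0,1]$ gives
$$c\,\Sigma_{\mu,\nu}(x;r,R/\Lambda)\le\log\frac{\Phi_\mu}{\Phi_\nu}\le C\,\Sigma_{\mu,\nu}(x;r,\Lambda R).\tag{5.6}$$

In general, write $\kappa=\sum_i\kappa_i$ with each $\kappa_i$ finite, and let $\nu_k=\mu+\sum_{i\le k}\kappa_i$. For $f\ge0$, the functions $w_k=G^{U_s}_{\nu_k}f$ decrease, and $b_{\nu_k}(w_k,w_k)$ is bounded. So they converge in $L^2$, and weakly in each $V_{\nu_j}(U_s)$, to some $w\in V_\nu(U_s)$. For $\varphi\in V_\nu(U_s)$ and $k\ge j$,
$$|b_{\nu_j}(w_k,\varphi)-\langle f,\varphi\rangle|\le b_{\nu_k}(w_k,w_k)^{1/2}\Big(\sum_{i>j}\int\varphi^2d\kappa_i\Big)^{1/2}.$$
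Letting $k\to\infty$ and then $j\to\infty$ shows that $w=G_\nu^{U_s}f$. Hence (5.6) passes to the limit.

Theorem B follows from (5.6), (5.3) and $0\le\Delta_{\mu,\nu}\le C$. ∎

## 6. Proofs of Corollary C and Theorem D

### The criterion

For every $n\ge2$, condition (1.1) for $A$ is equivalent to
$$S_\mu(x,R)\simeq S_\infty(x_{\min(\ell_x,R)},R)\qquad(x\in\Omega,\ R\le D).\tag{6.1}$$
Indeed, for $R\le\ell_x$, (6.1) says that $S_\mu(x,R)\simeq1=S_0(x,R)$. By Theorem B this is equivalent to boundedness of the first sum in (1.1). Given this, Lemma 2(b) gives $S_\mu(x,R)\simeq S_\mu(x_{\ell_x},R)$ for $R\ge\ell_x$. By Theorem B again, (6.1) in that range is equivalent to boundedness of the second sum.

*Proof of Corollary C.* Since $n\ge3$ and $S$ is nonincreasing, Theorem A reduces to
$$G_\mu(x,y)\simeq \rho^{2-n}S_\mu(x,\rho)S_\mu^*(y,\rho),\qquad\rho=d(x,y).\tag{6.2}$$
The same holds for $G_\infty$, because $\lambda_\infty\gtrsim D^{-2}$ by Friedrichs' inequality. As $d(\hat x,\hat y)\simeq d(x,y)$, (6.1) and its adjoint version imply the boundary-layer formula.

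Conversely, given $x$ and $R\le r_0$, take $z\in\Omega$ with $d(x,z)=R$ and put $y=z_R$. Then $d(x,y)\simeq R$ and $\delta(y),\delta(\hat y)\gtrsim R$. So the boundary-layer formula and (6.2) give (6.1). Larger $R$ follow from Lemma 2(b). Exchanging the variables gives the adjoint version. ∎

### Three estimates

**Lemma 5.** Let $\kappa$ be a locally finite boundary measure, and let $\Lambda s\le r_0$. Implicit constants in the hypotheses may affect those in the conclusions.

(i) For $z\in\Omega$ and $R\le D$, we have $\ \log\dfrac1{S_\kappa(z,R)}\lesssim1+\displaystyle\int_0^RI_\kappa(\bar z,\rho)\frac{d\rho}\rho$.

(ii) If $S_\kappa(\cdot,s),S^*_\kappa(\cdot,s)\gtrsim1$ on $B(x,s)\cap\Omega$, then $\Delta_{0,\kappa}(x,s)\gtrsim s^{2-n}\kappa(B(x,s))$.

(iii) If $S_\mu(z,s)\le\varepsilon$ for all $z\in B(x,5Ks)\cap\Omega$ with $\delta(z)$ small enough, then $\Delta_{\mu,\infty}(x,s)\lesssim\varepsilon$.

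*Proof.* Only the finite measure $\kappa|_{U_s}$ enters $\Delta_{0,\kappa}(x,s)$. By (5.5),
$$\Delta_{0,\kappa}(x,s)=s^{n-2}\int_0^1\!\!\int u_s^{t\kappa}v_s^{t\kappa}\,d\kappa\,dt,$$
where superscripts indicate the measure. The lower bound in (5.2) gives (ii). The upper bound gives
$$\Delta_{0,\kappa}(z,s)\lesssim s^{2-n}\kappa(B(z,\Lambda s))\le s^{2-n}\kappa(B(\bar z,2\Lambda s))\lesssim\int_{2\Lambda s}^{4\Lambda s}I_\kappa(\bar z,\rho)\frac{d\rho}\rho .$$
Sum over dyadic $s\le\min(R,r_0)/(4\Lambda)$, and bound each of the $O(1)$ remaining terms by $C$. Theorem B then gives (i).

For (iii), (5.2) gives $u_s^\mu\le k:=C\varepsilon s^{2-n}$ q.e. on $\partial$. So $(u_s^\mu-u_s^\infty-k)^+\in V_\infty(U_s)$. Testing both equations with this function shows that it vanishes. Hence $\Delta_{\mu,\infty}(x,s)\le s^{n-2}k$. ∎

### Proof of Theorem D(a)

The hypothesis makes $\mu$ locally finite, hence finite. Lemma 5(i) gives $S_\mu\simeq S_\mu^*\simeq1$. Let $u=G_\mu f_{x,D}$. By Theorem A and $\lambda_\mu\lesssim D^{-2}$, we have $u\simeq1/(\lambda_\mu D^n)$ near $\partial$, hence q.e. on $\partial$. Testing with the constant $1$ gives $\int u\,d\mu=1$. Therefore
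$$\lambda_\mu D^n\simeq\mu(\partial),\tag{6.3}$$
and Theorem A gives the result. ∎

### Proof of Theorem D(b)

Write $I=I_\mu$. Every step applies equally to $A^T$. By (1.2) and (1.3),
$$\int_0^sI(\xi,\rho)\frac{d\rho}\rho\lesssim1+I(\xi,s)\qquad(\xi\in\partial,\ s\le D).\tag{6.4}$$

**Inside the layer.** Lemma 5(i) and (1.2) give $S_\mu(x,\ell_x)\simeq1$. By Theorem B, the first sum in (1.1) is bounded.

**Decay outside the layer.** Let $2\ell_x\le s\le r_0/\Lambda$. Put $t=\min(1,1/I(\bar x,s))$ and $\kappa=t\mu$. For $z\in B(x,s)\cap\Omega$ we have $d(\bar z,\bar x)\le3s$, so
$$I(\bar z,s)\lesssim I(\bar x,4s)\lesssim I(\bar x,s).$$
By (6.4) and Lemma 5(i), $S_\kappa(z,s)\simeq S^*_\kappa(z,s)\simeq1$. Lemma 5(ii) then gives
$$\Delta_{0,\mu}(x,s)\ge\Delta_{0,\kappa}(x,s)\gtrsim t\,I(\bar x,s/2)\gtrsim1.$$
By Theorem B and Lemma 2(b), there is $\beta>0$ such that
$$S_\mu(x,R)\lesssim(r/R)^\beta S_\mu(x,r)\qquad(\ell_x\le r\le R\le D).\tag{6.5}$$

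**Variation of $\ell$.** Let $\xi,\eta\in\partial$ and $\max(\ell(\xi),d(\xi,\eta))\le r\le D/2$. With $r'=\max(2r,\ell(\eta))$ we have $B(\xi,r'/2)\subset B(\eta,r')$. Hence
$$(r'/\ell(\xi))^\gamma\lesssim I(\xi,r'/2)\lesssim I(\eta,r')\lesssim(r'/\ell(\eta))^{1/\gamma}.$$
For either value of $r'$, this implies
$$\ell(\eta)/r\lesssim(\ell(\xi)/r)^{\gamma^2}.\tag{6.6}$$

**The second sum.** Let $\ell_x\le s\le r_0/\Lambda$, and let $z\in B(x,5Ks)\cap\Omega$ satisfy $\delta(z)<\ell_x$. By (6.6) with $r=2\Lambda s$, we have $\ell_z/s\lesssim(\ell_x/s)^{\gamma^2}$. By (6.5), $S_\mu(z,s)\lesssim(\ell_z/s)^\beta$; this is trivial if $\ell_z>s$. Lemma 5(iii) now gives
$$\Delta_{\mu,\infty}(x,s)\lesssim(\ell_x/s)^{\beta\gamma^2}.$$
This is summable over dyadic $s\ge\ell_x$. So (1.1) holds, and hence so does (6.1).

**The eigenvalue.** If $D<\infty$, then $\mu(\partial)\gtrsim D^{n-2}$. By (6.4), the measure $\kappa=\min(1,D^{n-2}/\mu(\partial))\,\mu$ satisfies the hypothesis of (a). By (6.3), $\lambda_\mu\ge\lambda_\kappa\gtrsim D^{-2}$.

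**Conclusion.** For $n\ge3$ apply Corollary C.

Let $n=2$ and $\rho=d(x,y)$. Passing to the adjoint if necessary, assume $\ell_x\le\ell_y$. The last term in Theorem A can be dropped for both $\mu$ and $\infty$.

If $\rho<\ell_x$, the integrand in Theorem A is comparable to $1/r$ on $(\rho,2\ell_x)$. The rest of the integral is $O(1)$ by (6.5). This gives the logarithm.

If $\rho\ge\ell_x$, then (6.5) gives $G_\mu(x,y)\simeq S_\mu(x,\rho)S_\mu^*(y,\rho)$. By (6.1) and Lemma 2(b), $S_\infty(\hat x,r)\simeq S_\mu(x,r)$ for $r\gtrsim\rho$. So $S_\infty(\hat x,\cdot)$ has the same decay, and
$$G_\infty(\hat x,\hat y)\simeq S_\infty(\hat x,\rho)S^*_\infty(\hat y,\rho).$$
The two products are comparable by (6.1). ∎

## 7. Proof of Theorem E

We use a Doob transform, as [6] does for the Dirichlet problem.

**A profile.** We construct a function $h>0$, with $\eta h\in V_\mu$ for all $\eta\in\mathrm{Lip}_c(X)$, and a function $0\le q\lesssim D^{-2}$. They will satisfy $b_\mu(h,\varphi)=\int qh\varphi$ for compactly supported $\varphi\in V_\mu$, and
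$$h(z)\simeq S(z,r)h(x_r)\qquad(z\in B(x,r)\cap\Omega,\ r\le D).\tag{7.1}$$

If $D=\infty$, take positive solutions $h_k$ in $B(x_0,k)$ with $h_k(x_0)=1$. By Lemma 2 they are locally uniformly bounded on $X$. Testing with $\eta^2h_k$ shows that $\eta h_k$ is bounded in $V_\mu$. A subsequence converges, weakly in this sense and locally uniformly in $\Omega$, to a positive $\mu$-solution $h$ on $X$. Take $q=0$; then (7.1) is Lemma 2(a).

If $D<\infty$ and $\mu=0$, take $h=1$ and $q=0$.

If $D<\infty$ and $\mu\neq0$, take $h=\lambda_\mu D^nG_\mu f_{x_0,D}$. Integrating Theorem A as in (5.2), and using $\lambda_\mu\lesssim D^{-2}$, gives $h\simeq S(\cdot,D)$. Then (7.1) follows from Lemma 2(b), and $q=\lambda_\mu D^nf_{x_0,D}/h\lesssim D^{-2}$.

**The weighted space.** Put $m=h^2dx$. By (7.1), $m(B(x,r))\simeq r^nh(x_r)^2$ for $r\le D$, and $m$ satisfies the hypotheses of Lemma 1. So
$$\mathcal E(f)=\int A\nabla f\cdot\nabla f\,dm,\qquad f\in H^1(m),$$
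is a strongly local regular Dirichlet form on $X$. Its intrinsic metric is comparable to $d$, hence complete. For such forms, doubling and the weak Poincaré inequality imply two-sided Gaussian bounds (Sturm [13]). That is, the heat kernel $\bar p$ of $\mathcal E$ satisfies
$$c\,e^{-Cd(x,y)^2/t}\le\bar p(t,x,y)\sqrt{m(B(x,\sqrt t))\,m(B(y,\sqrt t))}\le C\,e^{-c\,d(x,y)^2/t}.\tag{7.2}$$

**Identification of the forms.** For $f\in\mathrm{Lip}_c(X)$, the symmetry of $A$ gives
$$b_\mu(fh,fh)=\mathcal E(f)+b_\mu(h,f^2h)=\mathcal E(f)+\int qf^2dm .$$
By Lemma 1, $f\mapsto fh$ extends to an isometry of form domains from $H^1(m)$ into $V_\mu$.

To see that it is onto, let $u\in V_\mu$ be bounded with compact support; such functions are dense in $V_\mu$. Put $\varphi=u^2/(h+\varepsilon)\in V_\mu$ and $f_\varepsilon=u/(h+\varepsilon)$. Picone's identity and the equation for $h$ give
$$\int(h+\varepsilon)^2A\nabla f_\varepsilon\cdot\nabla f_\varepsilon=\int A\nabla u\cdot\nabla u+\int h\varphi\,d\mu-\int qh\varphi\le b_\mu(u,u).$$
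By Fatou's lemma, $u/h\in H^1(m)$. So the isometry is onto.

It follows that $p_\mu(t,x,y)/(h(x)h(y))$ is the heat kernel of $\mathcal E$ with the potential $q$. It therefore lies between $e^{-t\|q\|_\infty}\bar p$ and $\bar p$. For $t\le D^2$, Theorem E now follows from (7.1), (7.2) and $\lambda_\mu t\lesssim1$.

**Large times.** Let $D<\infty$. We have shown that $p_\mu(D^2,x,y)\simeq D^{-n}h(x)h(y)$. So the semigroup is compact and has an $L^2$-normalized ground state $\psi\ge0$ with eigenvalue $\lambda_\mu$. Applying this kernel to $\psi$ gives $\psi\simeq h/\|h\|_2\simeq D^{-n/2}h$. Thus $p_\mu(D^2,x,y)\simeq\psi(x)\psi(y)$.

For $t>D^2$, apply the semigroup at time $t-D^2$, which preserves positivity. This gives
$$p_\mu(t,x,y)\simeq e^{-\lambda_\mu t}\psi(x)\psi(y)\simeq e^{-\lambda_\mu t}D^{-n}S(x,D)S(y,D).$$
The Gaussian factors are comparable to $1$ in this range, so the proof is complete. ∎
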